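# Quasipolynomial bounds for polynomial progressions via transference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over $\mathbb Z/N\mathbb Z$, with $N$ prime, the counting operator of an arbitrary polynomial pattern is determined by its kernel system up to an error $\exp(-(\log N)^{c})$. Combined with the recent quasipolynomial bound in Szemerédi's theorem, this shows that sets avoiding a transferable pattern have size
$$\ll N\exp(-(\log N)^{c}).$$
This removes two logarithms from a bound of Altman and Sawhney and matches the shape of Behrend's construction. We obtain the same bound for a family of arbitrarily long patterns which are neither transferable nor homogeneous.

## 1. Introduction

A *pattern* of length $t\ge 2$ is a tuple
$$\mathcal P=(x+P_1(y),\ldots,x+P_t(y)),$$
where $y=(y_1,\ldots,y_m)$ and the $P_i\in\mathbb Z[y]$ are distinct with $P_i(0)=0$. Throughout, $N$ is prime. For $f_1,\ldots,f_t:\mathbb Z/N\mathbb Z\to\mathbb C$ put
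$$\Lambda_{\mathcal P}(f_1,\ldots,f_t)=\mathbb E_{x,y}\prod_{i=1}^t f_i(x+P_i(y)).$$
Let $r_{\mathcal P}(\mathbb Z/N\mathbb Z)$ be the maximum size of a set containing no copy of $\mathcal P$ with $t$ distinct entries.

The theorem of Bergelson and Leibman [4] gives $r_{\mathcal P}(\mathbb Z/N\mathbb Z)=o(N)$, and Gowers [9] asked for quantitative versions of it. After work of Bourgain and Chang [5], Peluse [20] obtained a power saving for linearly independent polynomials. Kuca [11] treated arithmetic progressions with certain polynomial terms appended. Leng [15, 16] treated $x,x+P(y),x+Q(y),x+P(y)+Q(y)$, eventually with quasipolynomial bounds.

Altman and Sawhney [2] placed these patterns in a single class by means of the following notions, the first two of which go back to Kuca [12].

**Definition 1.1.** The *kernel system* of $\mathcal P$ is
$$\kappa(\mathcal P)=\Big\{(Q_1,\ldots,Q_t)\in\mathbb Q[z]^t:\ \sum_{i=1}^t Q_i(x+P_i(y))=0\Big\}.$$
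The pattern is *homogeneous* if $\kappa(\mathcal P)$ is spanned by tuples of the form $(c_1z^j,\ldots,c_tz^j)$. Let $\mathcal P^*$ be the linear pattern obtained by replacing each monomial in $y$ with a new variable. Then $\mathcal P$ is *transferable* if $\kappa(\mathcal P)=\kappa(\mathcal P^*)$.

For transferable patterns with $m=1$, it is shown in [2, Theorem 1.6] that $\Lambda_{\mathcal P}$ and $\Lambda_{\mathcal P^*}$ differ by $O(\exp(-c(\log\log N)^c))$, and consequently that
$$r_{\mathcal P}(\mathbb Z/N\mathbb Z)\ll N\exp(-c(\log\log\log N)^c).$$
OpenAI [19] has since proved quasipolynomial bounds in Szemerédi's theorem. Even with that input, the error term in [2] does not allow one to save any power of $\log N$. Our first result removes this bottleneck.

**Theorem 1.2.** *For every transferable pattern $\mathcal P$ there is $c=c(\mathcal P)>0$ such that*
$$r_{\mathcal P}(\mathbb Z/N\mathbb Z)\ll_{\mathcal P}N\exp(-(\log N)^c).$$

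For example, the grid $(x+iy+jy^K)_{0\le i,j\le k}$ is transferable once $K$ is large in terms of $k$ (Lemma 3.3). If three entries of $\mathcal P$ form an arithmetic progression, Behrend's construction [3] gives $r_{\mathcal P}(\mathbb Z/N\mathbb Z)\ge N\exp(-O(\sqrt{\log N}))$. Thus, in this generality, only the value of $c$ can be improved.

Theorem 1.2 rests on the following comparison theorem, which applies to all patterns.

**Theorem 1.3.** *Let $\mathcal P$ and $\mathcal P'$ be patterns of length $t$, possibly in different numbers of variables. Let $E(N)$ be the supremum of*
$$|\Lambda_{\mathcal P}(f_1,\ldots,f_t)-\Lambda_{\mathcal P'}(f_1,\ldots,f_t)|$$
*over all $1$-bounded $f_i:\mathbb Z/N\mathbb Z\to\mathbb C$.*

- *If $\kappa(\mathcal P)=\kappa(\mathcal P')$, then $E(N)\ll\exp(-(\log N)^c)$.*
- *If $\kappa(\mathcal P)\ne\kappa(\mathcal P')$, then $E(N)\ge 1-O(N^{-1/2})$.*

*Here $c>0$ and the implied constants depend only on $\mathcal P$ and $\mathcal P'$.*

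Neither pattern has to be linear, so Theorem 1.3 has consequences outside the transferable class. We record two.

**Theorem 1.4.** *Let $k\ge2$ and let $K$ be sufficiently large in terms of $k$. The pattern $\mathcal P$ with entries*
$$x,\qquad x+iy,\quad x+iy^K\quad(1\le i\le k),\qquad x+y^{K^2}+y^2,\qquad x+y^{K^2}+y^{2K}$$
*is not homogeneous, and hence not transferable. It satisfies $r_{\mathcal P}(\mathbb Z/N\mathbb Z)\ll_{\mathcal P} N\exp(-(\log N)^{c})$ for some $c=c(\mathcal P)>0$.*

**Corollary 1.5.** *If $\mathcal P$ is homogeneous, there is $c=c(\mathcal P)>0$ such that for all $1$-bounded $f_i$,*
$$|\Lambda_{\mathcal P}(f_1,\ldots,f_t)|\le\min_i\|f_i\|_{U^{t-1}(\mathbb Z/N\mathbb Z)}+O_{\mathcal P}\big(\exp(-(\log N)^{c})\big).$$

A qualitative form of this control is due to Kuca [12].

**Remark 1.6.** Our density bounds fall short of the full polynomial Szemerédi theorem in two ways. First, Theorem 1.3 gives a density bound only when some pattern with the same kernel system can be counted from below. We do not have such a pattern for $x,x+y,x+2y,x+y^2$. Second, we obtain nothing over the integers, where polynomial values are biased modulo small primes. See [2, 6] for results in that setting.

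### 1.1. Proof outline

We begin as in [2]. Repeated use of stashing, a maneuver due to Manners [18], and of the inverse theorem of Leng, Sah and Sawhney [17] reduces Theorem 1.3 to the case of periodic nilsequences. One then has a map $\phi:\mathbb Z/N\mathbb Z\to G/\Gamma$ and must compare the distribution of $(\phi(x+P_i(y)))_i$ with that of $(\phi(x+P_i'(y)))_i$.

In [2] this is done by making $\phi$ totally equidistributed, at a cost doubly exponential in $\dim G$. The authors suggest that a step reduction argument might be more efficient. The difficulty is that factoring an orbit inside $G^t$ destroys its special form, and that form is needed to use the kernel system at the next stage.

We therefore carry out every factorization in the Lie algebra of polynomial maps from $\mathbb R$ to $\log G$. We keep track of a rational subalgebra $\mathfrak u$ in which $\phi$ is represented. It need not be graded by degree or invariant under dilation, and this is what accommodates inhomogeneous relations. Evaluating $\mathfrak u$ along a pattern generates a group $H(\mathfrak u)\le G^t$ which depends only on the kernel system.

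Horizontal characters of $H(\mathfrak u)$ pull back to Lie algebra characters of $\mathfrak u$. An obstruction supplied by Leng's equidistribution theorem [14] for *either* pattern therefore gives a smaller algebra $\mathfrak u'$ which serves for *both*. Each such replacement lowers the step seen by the test function, so only boundedly many are needed.

Orbits of this kind were studied qualitatively by Leibman [13] and Kuca [12]. Working in the Lie algebra follows Altman [1], and periodic factorization originates with Candela and Sisask [7].

### 1.2. Organization of the paper and notation

Section 2 proves Theorem 1.3, and Section 3 deduces the other results. Appendix A collects standard facts on nilmanifolds, and Appendix B proves the Gowers norm estimate that we need.

Implied constants may depend on the patterns and on degrees of filtrations. The letter $L$ denotes a real parameter with $L\ge2$. A quantity is *controlled* if it is at most $\exp(L^{O(1)})$. A nilmanifold has *size at most $L$* if its dimension is at most $L$ and its complexity is at most $e^L$.

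The height of a rational vector is the largest numerator or denominator, in absolute value, among its coordinates. A subspace has height at most $M$ if it is spanned by rational vectors of height at most $M$. We write $H=H_{(1)}\ge H_{(2)}\ge\cdots$ for the lower central series, and $\mathbb Z_{(N)}$ for the ring of rationals with denominator prime to $N$.

## 2. Transference in finite fields

### 2.1. Distributional tools

We use the inverse theorem of [17] in the periodic form given in [2, Theorem 3.5]. The normalization $g(0)=\mathrm{id}$ is justified in [2, Section 3.2].

**Theorem 2.1.** *Fix $s\ge1$. Suppose that $f:\mathbb Z/N\mathbb Z\to\mathbb C$ is $1$-bounded and $\|f\|_{U^{s+1}}\ge e^{-L}$. Then there exist a nilmanifold $G/\Gamma$ of degree $s$ and size $L^{O(1)}$, a polynomial sequence $g$ with $g(0)=\mathrm{id}$ and $g(z+N)\Gamma=g(z)\Gamma$ for all $z$, and a $1$-bounded function $F$ of controlled Lipschitz norm, such that*
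$$|\mathbb E_z f(z)F(g(z)\Gamma)|\ge\exp(-L^{O(1)}).$$

The second tool is Leng's theorem [14, Theorem 4], also stated as Theorem 2.8 of [2].

**Theorem 2.2.** *Let $H/\Gamma$ have degree $O(1)$, step $r\ge 1$ and size at most $L$. Let $F$ be $e^L$-Lipschitz with a nonzero $H_{(r)}$-vertical frequency $\xi$ of height at most $e^L$. Let $g$ be a polynomial sequence in $\ell=O(1)$ variables. Suppose that $R\ge\exp(L^{C})$ for a sufficiently large constant $C$, and that*
$$|\mathbb E_{n\in[R]^\ell}F(g(n)\Gamma)|\ge e^{-L}.$$
*Then there are at most $L$ horizontal characters $\eta_a:H\to\mathbb R$ of controlled height such that each $\|\eta_a\circ g\|_{C^\infty([R]^\ell)}$ is controlled, and*
$$\xi([\ldots[[w_1,w_2],w_3],\ldots,w_r])=0\qquad\text{for all }w_1,\ldots,w_r\in\bigcap_a\ker\eta_a. \tag{2.1}$$

For periodic orbits the conclusion becomes exact. The argument is taken from the proof of [2, Theorem 3.2].

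**Lemma 2.3.** *Let $H/\Gamma,F,\xi,g$ be as in Theorem 2.2. Suppose that $g(0)=\mathrm{id}$, that $g(n)\Gamma$ depends only on $n\bmod N$, and that $|\mathbb E_{n\in[N]^\ell}F(g(n)\Gamma)|\ge e^{-L}$. Then there are at most $L$ horizontal characters $\eta_a$ of controlled height which satisfy (2.1) and $\eta_a(g(n))\in\mathbb Z$ for all $n\in\mathbb Z^\ell$.*

*Proof.* Apply Theorem 2.2 with $R$ running through the large multiples of $N$. Only finitely many tuples $(\eta_a)$ can occur, so one tuple occurs for arbitrarily large $R$. The bound on its smoothness norms is independent of $R$. Hence every nonconstant coefficient of $\eta_a\circ g$ in the binomial basis is an integer. The constant coefficient is zero. ∎

### 2.2. Nilsequence comparison result

Fix $s\ge1$ and two patterns $\mathcal P,\mathcal P'$ of degree at most $d$ with $\kappa(\mathcal P)=\kappa(\mathcal P')$. Write $n=(x,y)$ and $\mathcal P_i(n)=x+P_i(y)$.

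Let $G/\Gamma$ have degree $s$, and put $\mathfrak g=\log G$ and $\mathfrak g_j=\log G_j$. The space
$$\mathfrak U=\Big\{u(z)=\sum_{j=1}^s u_jz^j:\ u_j\in\mathfrak g_j\Big\}$$
is a nilpotent Lie algebra under the pointwise bracket. We give it coordinates by expanding each $u_j$ in the Mal'cev basis. For each integer vector $n$ there is a Lie algebra homomorphism
$$\mathrm{ev}^{\mathcal P}_n:\mathfrak U\to\mathfrak g^t,\qquad u\mapsto\big(u(\mathcal P_1(n)),\ldots,u(\mathcal P_t(n))\big).$$
The hypothesis on kernel systems enters only through the next lemma.

**Lemma 2.4.** *The maps $\mathrm{ev}_n^{\mathcal P}$ have the same linear span as the maps $\mathrm{ev}_{n'}^{\mathcal P'}$. Moreover there is a finite set $S$, depending only on $\mathcal P$ and $s$, such that the maps $\mathrm{ev}_n^{\mathcal P}$ with $n\in S$ already span.*

*Proof.* The map $\mathrm{ev}^{\mathcal P}_n$ depends linearly on the vector
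$$v(n)=(\mathcal P_i(n)^j)_{1\le i\le t,\ 1\le j\le s}\in\mathbb Q^{ts}.$$
A rational vector $(c_{ij})$ is orthogonal to every $v(n)$ exactly when $(\sum_jc_{ij}z^j)_i\in\kappa(\mathcal P)$. Thus the span of the $v(n)$ is determined by $\kappa(\mathcal P)$. Choose $S$ so that $(v(n))_{n\in S}$ is a basis of this span. ∎

For a rational subalgebra $\mathfrak u\le\mathfrak U$, let $\mathfrak h(\mathfrak u)$ be the Lie algebra generated by all the spaces $\mathrm{ev}_n^{\mathcal P}(\mathfrak u)$. Put
$$H(\mathfrak u)=\exp\mathfrak h(\mathfrak u),\qquad X(\mathfrak u)=H(\mathfrak u)/(H(\mathfrak u)\cap\Gamma^t)\subseteq(G/\Gamma)^t.$$
By Lemma 2.4, the pattern $\mathcal P'$ produces the same objects.

The algebra $\mathfrak h(\mathfrak u)$ is spanned by brackets of length at most $s$ in the vectors $\mathrm{ev}_n^{\mathcal P}(b)$, where $n\in S$ and $b$ runs over a basis of $\mathfrak u$. In particular, it has controlled height whenever $G/\Gamma$ has size $L^{O(1)}$ and $\mathfrak u$ has controlled height.

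We give $G^t$ the filtration whose $j$-th term is $(G_{\lceil j/d\rceil})^t$, and we give $H(\mathfrak u)$ the induced filtration. For $u\in\mathfrak u$, the coefficient of a monomial of degree $j$ in $n\mapsto\mathrm{ev}_n^{\mathcal P}(u)$ lies in $\mathfrak h(\mathfrak u)\cap(\mathfrak g_{\lceil j/d\rceil})^t$. Therefore $n\mapsto\exp\mathrm{ev}_{qn}^{\mathcal P}(u)$ is a polynomial sequence in $H(\mathfrak u)$ for every integer $q$.

**Definition 2.5.** A map $\phi:\mathbb Z/N\mathbb Z\to G/\Gamma$ is *represented in $\mathfrak u$* if there are $u\in\mathfrak u$ and a positive integer $q$ prime to $N$ such that
$$\phi(z\bmod N)=\exp(u(z))\Gamma\qquad\text{for all }z\in q\mathbb Z.$$
No bound on $q$ is required.

Write $\phi^{\mathcal P}(n)=(\phi(\mathcal P_i(n)))_{i\le t}$. Each $\mathcal P_i$ has integer coefficients and no constant term, so $q$ divides $\mathcal P_i(qn)$. Hence
$$\phi^{\mathcal P}(qn)=\exp(\mathrm{ev}_{qn}^{\mathcal P}(u))\Gamma^t. \tag{2.2}$$
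Since $q$ is invertible modulo $N$, all values of $\phi^{\mathcal P}$ lie in $X(\mathfrak u)$. The same holds for $\phi^{\mathcal P'}$.

The following lemma is our factorization step. It changes the representation of $\phi$ while leaving $\phi$ itself untouched.

**Lemma 2.6.** *Let $G/\Gamma$ have size at most $L$, let $\mathfrak u$ have height at most $e^L$, and let $u\in\mathfrak u$ represent $\phi$. Let $\lambda_1,\ldots,\lambda_J:\mathfrak u\to\mathbb R$, with $J\le L$, be linear maps which vanish on $[\mathfrak u,\mathfrak u]$. Assume that they take rational values of height at most $e^L$ on some basis of $\mathfrak u$ of height at most $e^L$, and that $\lambda_j(u)\in\mathbb Z_{(N)}$ for all $j$.*

*If $N\ge\exp(L^C)$ for a sufficiently large constant $C$, then $\phi$ is represented in the subalgebra $\mathfrak u'=\bigcap_j\ker\lambda_j$, which has controlled height.*

*Proof.* The space $\mathfrak u'$ contains $[\mathfrak u,\mathfrak u]$ and so is a subalgebra. Its height is controlled by Cramer's rule.

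Consider the linear system $\lambda_j(\rho)=\lambda_j(u)$ in the unknown $\rho\in\mathfrak u$, written in the given basis. It has the real solution $u$. Every nonzero minor of its matrix has controlled height, and is therefore a unit of $\mathbb Z_{(N)}$. Applying Cramer's rule to a maximal nonsingular minor gives a solution $\rho$ whose coordinates in $\mathfrak U$ lie in $\mathbb Z_{(N)}$. Define
$$u'(z)=\log\big(\exp(u(z))\exp(-\rho(z))\big).$$
By the Baker–Campbell–Hausdorff formula, $u'\in u-\rho+[\mathfrak u,\mathfrak u]$. Thus $u'\in\mathfrak u'$.

Let $q$ be as in Definition 2.5, let $q_1$ be the least common denominator of the coordinates of $\rho$, and let $Q$ be given by Lemma A.1(v). The integer $q'=qq_1Q$ is prime to $N$. Since $\rho$ has no constant term, for $z\in q'\mathbb Z$ all coordinates of $\rho(z)$ lie in $Q\mathbb Z$. Hence $\exp(-\rho(z))\in\Gamma$, and so
$$\exp(u'(z))\Gamma=\exp(u(z))\Gamma=\phi(z\bmod N)\qquad(z\in q'\mathbb Z).\qquad∎$$

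We can now compare the two orbits.

**Proposition 2.7.** *For each $0\le r\le s$ there is a constant $C_r$ for which the following holds. Suppose that:*

- *$G/\Gamma$ has degree $s$ and size at most $L$, and $N\ge\exp(L^{C_r})$;*
- *$\phi$ is represented in a subalgebra $\mathfrak u$ of height at most $e^L$;*
- *$X(\mathfrak u)$ has size at most $L$ with respect to a Mal'cev basis whose elements have height at most $e^L$ in $\mathfrak g^t$;*
- *$F:X(\mathfrak u)\to\mathbb C$ is $e^L$-Lipschitz and invariant under $H(\mathfrak u)_{(r+1)}$.*

*Then, with both averages taken modulo $N$,*
$$\big|\mathbb E_nF(\phi^{\mathcal P}(n))-\mathbb E_{n'}F(\phi^{\mathcal P'}(n'))\big|\le e^{-L}.$$

*Proof.* Denote the left side by $\mathrm{disc}(F)$ and put $H=H(\mathfrak u)$. We induct on $r$. If $r=0$, then $F$ is $H$-invariant and hence constant. So let $r\ge1$. We may assume that $H_{(r)}$ is nontrivial, since otherwise the case $r-1$ applies directly.

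**Step 1: Reducing to a single vertical frequency.** The group $\overline H=H/H_{(r+1)}$ has step $r$. By Lemma A.1(iii), $F$ descends to the associated nilmanifold, which has size $L^{O(1)}$, and its Lipschitz norm there is controlled.

By Lemma A.1(iv), $F$ is uniformly within $e^{-L}/4$ of a sum of a controlled number of functions $F_\xi$. Each $F_\xi$ has controlled Lipschitz norm and an $\overline H_{(r)}$-vertical frequency $\xi$ of controlled height. We also regard the $F_\xi$ as functions on $X(\mathfrak u)$. It suffices to prove that
$$\mathrm{disc}(F_\xi)\le e^{-L_1} \tag{2.3}$$
for each $\xi$, where $L_1=L^{O(1)}$ is suitably large.

If $\xi=0$, then $F_\xi$ is $H_{(r)}$-invariant and (2.3) follows by induction. If both averages of $F_\xi$ have modulus at most $e^{-L_1}/2$, then (2.3) is immediate. Since the hypotheses are symmetric in the two patterns, we may therefore assume that $\xi\ne0$ and
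$$|\mathbb E_nF_\xi(\phi^{\mathcal P}(n))|\ge e^{-L_1}/2.$$

**Step 2: Passing to a smaller algebra.** Let $u,q$ be as in Definition 2.5. Replacing $n$ by $qn$ does not change the last average. By (2.2), Lemma 2.3 applies to the image in $\overline H$ of the sequence $n\mapsto\exp\mathrm{ev}_{qn}^{\mathcal P}(u)$. It gives $L^{O(1)}$ horizontal characters $\eta_a$ of $\overline H$, of controlled height, satisfying (2.1).

Let $\widetilde\eta_a:\mathfrak h(\mathfrak u)\to\mathbb R$ be the differential of $\eta_a$ composed with the quotient map. Define
$$\lambda_{a,n}=\widetilde\eta_a\circ\mathrm{ev}_n^{\mathcal P}:\mathfrak u\to\mathbb R.$$
These are Lie algebra homomorphisms, so they vanish on $[\mathfrak u,\mathfrak u]$. For $n\in S$ they take rational values of controlled height on any basis of $\mathfrak u$ of height at most $e^L$.

The function $n\mapsto\lambda_{a,n}(u)$ is a real polynomial of degree at most $sd$. By Lemma 2.3 it takes integer values whenever all coordinates of $n$ are multiples of $q$. Its coefficients therefore lie in $\mathbb Z[1/(q\,(sd)!)]\subseteq\mathbb Z_{(N)}$. In particular $\lambda_{a,n}(u)\in\mathbb Z_{(N)}$ for every integer vector $n$.

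Lemma 2.6, applied with $L^{O(1)}$ in place of $L$, now shows that $\phi$ is represented in
$$\mathfrak u'=\bigcap_a\bigcap_{n\in S}\ker\lambda_{a,n},$$
and that $\mathfrak u'$ has controlled height.

**Step 3: Lowering the step.** By the choice of $S$, every $\lambda_{a,n}$ vanishes on $\mathfrak u'$, whether or not $n\in S$. Thus each $\widetilde\eta_a$ vanishes on the generators of $\mathfrak h(\mathfrak u')$, and hence on all of $\mathfrak h(\mathfrak u')$. So the image of $H'=H(\mathfrak u')$ in $\overline H$ lies in $\bigcap_a\ker\eta_a$.

The group $H'_{(r)}$ is generated by the commutators $[\ldots[w_1,w_2],\ldots,w_r]$ with $w_i\in H'$. By (2.1), its image in $\overline H_{(r)}$ is annihilated by $\xi$. Consequently the restriction of $F_\xi$ to $X(\mathfrak u')$ is $H'_{(r)}$-invariant.

Both $\phi^{\mathcal P}$ and $\phi^{\mathcal P'}$ take values in $X(\mathfrak u')$, so this restriction does not change $\mathrm{disc}(F_\xi)$. By Lemma A.1(ii), the hypotheses of the proposition hold for $\mathfrak u'$, $F_\xi$ and $r-1$, with some parameter $L_2$ satisfying $L_1\le L_2\le L^{O(1)}$. If $C_r$ is large enough then $N\ge\exp(L_2^{C_{r-1}})$, and the inductive hypothesis gives (2.3). ∎

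### 2.3. Stashing and completing the proof

*Proof of Theorem 1.3.* Suppose first that $\kappa(\mathcal P)=\kappa(\mathcal P')$, and put $\Lambda_{\mathrm{Diff}}=\Lambda_{\mathcal P}-\Lambda_{\mathcal P'}$. Choose $s\ge 1$ so that Lemma B.1 holds for both patterns. Assume that $N\ge\exp(L^C)$ for a large constant $C$, and that
$$|\Lambda_{\mathrm{Diff}}(f_1,\ldots,f_t)|\ge e^{-L}$$
for some $1$-bounded functions $f_i$. We will reach a contradiction. Taking $L=(\log N)^{1/C}$ then proves the first assertion.

Define
$$\mathcal D(x)=\mathbb E_y\prod_{i\ge2}f_i(x+P_i(y)-P_1(y))-\mathbb E_{y'}\prod_{i\ge2}f_i(x+P'_i(y')-P'_1(y')).$$
Then $|\mathcal D|\le2$, and $\Lambda_{\mathrm{Diff}}(f,f_2,\ldots,f_t)=\mathbb E_xf(x)\mathcal D(x)$ for every $f$. By Cauchy–Schwarz,
$$e^{-2L}\le\mathbb E_x|\mathcal D(x)|^2=\Lambda_{\mathrm{Diff}}(\overline{\mathcal D},f_2,\ldots,f_t).$$
The triangle inequality and Lemma B.1 give $\|\mathcal D/2\|_{U^{s+1}}\ge e^{-O(L)}$. Theorem 2.1 then provides a $1$-bounded periodic nilsequence $\psi_1$ with
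$$|\Lambda_{\mathrm{Diff}}(\psi_1,f_2,\ldots,f_t)|\ge\exp(-L^{O(1)}).$$

Repeat this at the indices $2,\ldots,t$. We obtain $L_1=L^{O(1)}$ and periodic nilsequences $\psi_i(z)=F_i(g_i(z)\Gamma^{(i)})$ such that
$$|\Lambda_{\mathrm{Diff}}(\psi_1,\ldots,\psi_t)|\ge e^{-L_1}. \tag{2.4}$$
Here $G^{(i)}/\Gamma^{(i)}$ has degree $s$ and size at most $L_1$, the function $F_i$ is $e^{L_1}$-Lipschitz, and $g_i(0)=\mathrm{id}$.

Let $G/\Gamma$ be the product of these nilmanifolds, with coordinate projections $\pi_i$. Put
$$g=(g_1,\ldots,g_t),\qquad\phi(z)=g(z)\Gamma,\qquad F(w_1,\ldots,w_t)=\prod_{i=1}^tF_i(\pi_iw_i).$$
Since $\log g\in\mathfrak U$, the map $\phi$ is represented in $\mathfrak U$ with $q=1$. The group $H(\mathfrak U)_{(s+1)}$ is trivial. By Lemma A.1(i) and (ii), Proposition 2.7 applies to the restriction of $F$ to $X(\mathfrak U)$, with $r=s$ and some parameter $L_2$ satisfying $L_1<L_2\le L^{O(1)}$. Its conclusion contradicts (2.4).

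For the second assertion, we may suppose that there is $(Q_i)\in\kappa(\mathcal P)\setminus\kappa(\mathcal P')$, and we may take the $Q_i$ to have integer coefficients. Put $f_i(z)=e^{2\pi\sqrt{-1}\,Q_i(z)/N}$. Then $\Lambda_{\mathcal P}(f_1,\ldots,f_t)=1$.

The polynomial $\sum_iQ_i(x+P'_i(y'))$ is nonzero, and its value at the origin is $\sum_iQ_i(0)=0$. It therefore has positive degree in some variable. Its leading coefficient in that variable vanishes modulo $N$ for an $O(1/N)$ proportion of the values of the other variables. Weil's bound now gives $\Lambda_{\mathcal P'}(f_1,\ldots,f_t)\ll N^{-1/2}$. ∎

## 3. Positivity and density bounds

### 3.1. Transferable patterns

The input for linear patterns is [19, Theorem 1.1].

**Theorem 3.1.** *For each $k\ge3$ there is $A_k$ such that, whenever $\log M\ge A_k(2+\log(1/\alpha))^{A_k}$, every subset of $[M]$ of density at least $\alpha$ contains a nonconstant $k$-term arithmetic progression.*

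We convert this into a count by Varnavides' averaging argument. Write $\Lambda_{\mathcal P}(A)=\Lambda_{\mathcal P}(1_A,\ldots,1_A)$.

**Lemma 3.2.** *Let $\mathcal L$ be a linear pattern, and let $A\subseteq\mathbb Z/N\mathbb Z$ have density at least $e^{-L}$. Then $\Lambda_{\mathcal L}(A)\ge\exp(-L^{O(1)})$.*

*Proof.* Let $B\ge1$ be an integer bounding the coefficients of $\mathcal L$, and put
$$A_y=\{x:\ x+ay\in A\text{ for all integers }|a|\le B\}.$$
We claim that $\mathbb E_y|A_y|/N\ge\exp(-L^{O(1)})$.

By Theorem 3.1 there is a controlled integer $M$ such that every subset of $[M]$ of density at least $e^{-L}/2$ contains a nonconstant progression of length $2B+1$. If $N\le M$, the term $y=0$ proves the claim, so suppose that $N>M$.

For at least an $e^{-L}/2$ proportion of pairs $(x,y)$, the set $\{j\in[M]:x+jy\in A\}$ has density at least $e^{-L}/2$. By the pigeonhole principle there are $j,j'\in[M]$ such that $x+jy\in A_{j'y}$ for at least an $e^{-L}/(2M^2)$ proportion of pairs. The map $(x,y)\mapsto(x+jy,j'y)$ is a bijection, and the claim follows.

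Thus $A_{y_1}$ has density at least $\exp(-L^{O(1)})$ for an $\exp(-L^{O(1)})$ proportion of $y_1$. Apply the claim to these sets, and continue once for each variable of $\mathcal L$. We find that for an $\exp(-L^{O(1)})$ proportion of $(x,y)$, the set $A$ contains every point $x+\sum_ja_jy_j$ with $|a_j|\le B$. These points include the entries of $\mathcal L$. ∎

*Proof of Theorem 1.2.* Let $A$ have density $\alpha>0$ and contain no copy of $\mathcal P$ with distinct entries. Put $L=2+\log(1/\alpha)$. Two entries of $\mathcal P$ coincide for only an $O(1/N)$ proportion of $y$, so $\Lambda_{\mathcal P}(A)\ll1/N$. By Lemma 3.2 and Theorem 1.3,
$$\exp(-L^{O(1)})\le\Lambda_{\mathcal P^*}(A)\ll N^{-1}+\exp(-(\log N)^c).$$
Hence $L\ge(\log N)^{c'}$ for some $c'>0$ and all large $N$, which gives the theorem. ∎

### 3.2. Patterns which are not transferable

Every kernel system is realized by a pattern with a single variable $y$.

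**Lemma 3.3.** *Let $\mathcal Q$ be a pattern of length $t$ and degree at most $d$ in $y_1,\ldots,y_m$, and let $K\ge dt^2$. The substitution $y_j=y^{K^{j-1}}$ produces a pattern $\mathcal P$ with $\kappa(\mathcal P)=\kappa(\mathcal Q)$.*

*Proof.* The substitution is injective on polynomials of degree less than $K$ in each $y_j$. In particular $\mathcal P$ is a pattern, and clearly $\kappa(\mathcal Q)\subseteq\kappa(\mathcal P)$. For the reverse inclusion it suffices to show that every $(Q_i)\in\kappa(\mathcal P)$ has $\deg Q_i<\binom t2$.

Put $D=\partial_x$ and $v_i=Q_i(x+P_i(y))$. Since $\partial_yv_i=\dot P_i\,Dv_i$, where $\dot P_i=dP_i/dy$, induction on $j$ gives $\partial_y^jv_i=A_{ij}v_i$. Here $A_{ij}$ belongs to the commutative ring $\mathbb Q[y,D]$ and equals $\dot P_i^{\,j}D^j$ plus terms of lower degree in $D$.

Differentiating $\sum_iv_i=0$ gives $\sum_iA_{ij}v_i=0$ for $0\le j<t$. Therefore $W=\det(A_{ij})$ annihilates every $v_i$. The degree of $W$ in $D$ is at most $\binom t2$. The coefficient of $D^{\binom t2}$ is the Vandermonde determinant of the distinct polynomials $\dot P_i$, so $W\ne0$.

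Let $w(y)D^e$ be the nonzero term of $W$ of lowest degree in $D$. If $\deg Q_i\ge e$, then the coefficient of $x^{\deg Q_i-e}$ in $Wv_i$ is a nonzero multiple of $w(y)$, which is impossible. Hence $\deg Q_i<e\le\binom t2$. ∎

*Proof of Theorem 1.4.* Let $\mathcal Q$ be the pattern in the variables $u,v,w$ with entries
$$x,\qquad x+iu,\quad x+iv\quad(1\le i\le k),\qquad x+w+u^2,\qquad x+w+v^2.$$
By Lemma 3.3, $\kappa(\mathcal P)=\kappa(\mathcal Q)$. This kernel system contains the relation
$$(x+2u)^2-2(x+u)^2-(x+2v)^2+2(x+v)^2=2(x+w+u^2)-2(x+w+v^2).$$
The linear part alone is not a relation, so $\mathcal P$ is not homogeneous.

Let $A$ have density $\alpha\ge e^{-L}$, and put
$$T(x,b)=\mathbb E_u\,1_A(b-u^2)\prod_{i=0}^k1_A(x+iu).$$
The substitution $b=x+w+u^2+v^2$ shows that $\Lambda_{\mathcal Q}(A)=\mathbb E_{x,b}T(x,b)^2$. By Cauchy–Schwarz and Lemma 3.2,
$$\Lambda_{\mathcal Q}(A)\ge\Big(\alpha\,\mathbb E_{x,u}\prod_{i=0}^k1_A(x+iu)\Big)^2\ge\exp(-L^{O(1)}).$$
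We conclude as in the proof of Theorem 1.2, with $\mathcal Q$ in place of $\mathcal P^*$. ∎

*Proof of Corollary 1.5.* Let $\mathcal P'=(x+wP_i(y))_{i\le t}$, where $w$ is a new variable. Replacing $x$ by $wx$ in a relation and comparing powers of $w$ shows that $\kappa(\mathcal P')$ is the span of those tuples $(c_1z^j,\ldots,c_tz^j)$ which lie in $\kappa(\mathcal P)$. As $\mathcal P$ is homogeneous, $\kappa(\mathcal P')=\kappa(\mathcal P)$.

For all but an $O(1/N)$ proportion of $y$, the residues $P_i(y)$ are distinct. For these $y$, the average over $x$ and $w$ is at most $\min_i\|f_i\|_{U^{t-1}}$ in modulus, by (B.1) below. Theorem 1.3 completes the proof. ∎

## Appendix A. Conventions regarding nilsequences

Filtered nilmanifolds, Mal'cev bases, complexity, Lipschitz norms and smoothness norms are defined as in [2, Appendix A] and [14, Section 2]. All groups are connected and simply connected. A horizontal character is a continuous homomorphism $\eta:G\to\mathbb R$ with $\eta(\Gamma)\subseteq\mathbb Z$. When $G$ has step $r$, a function $F$ has $G_{(r)}$-vertical frequency $\xi$ if $F(gx)=e^{2\pi\sqrt{-1}\,\xi(g)}F(x)$ for all $g\in G_{(r)}$.

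By the Baker–Campbell–Hausdorff formula, the polynomial sequences are exactly the maps $n\mapsto\exp(\sum_\nu X_\nu n^\nu)$ with $X_\nu\in\log G_{|\nu|}$.

We use the following standard facts. They originate in [10]; for the dependence on the dimension see [14, Appendices A and B] and [17, Section 3].

**Lemma A.1.** *Let $G/\Gamma$ have degree $O(1)$ and size at most $L$.*

1. *(i) A product of $O(1)$ such nilmanifolds has size $L^{O(1)}$, and its coordinate projections have controlled Lipschitz constants.*
2. *(ii) Let $H\le G$ be a subgroup whose Lie algebra has height at most $e^L$. With the induced filtration, $H/(H\cap\Gamma)$ has size $L^{O(1)}$ with respect to a Mal'cev basis of controlled height in $\log G$. Restricting a function to it increases the Lipschitz norm by at most a controlled factor.*
3. *(iii) If $H$ is also normal, then $G/H$, with the image lattice and filtration, defines a nilmanifold of size $L^{O(1)}$. The quotient map of Lie algebras has a matrix of controlled height. Functions on this nilmanifold correspond to $H$-invariant functions on $G/\Gamma$, with Lipschitz norms comparable up to a controlled factor.*
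4. *(iv) If $G$ has step $r$, every $e^L$-Lipschitz function is uniformly within $e^{-L}$ of a sum of a controlled number of functions, each with controlled Lipschitz norm and a $G_{(r)}$-vertical frequency of controlled height.*
5. *(v) There is a controlled positive integer $Q$ such that $\exp X\in\Gamma$ whenever all coordinates of $X\in\log G$ in the Mal'cev basis lie in $Q\mathbb Z$.*

## Appendix B. Gowers norm control

For distinct $c_1,\ldots,c_t\in\mathbb Z/N\mathbb Z$ and $1$-bounded $f_i$, the generalized von Neumann inequality of Gowers [8] states that
$$\Big|\mathbb E_{x,y}\prod_{i=1}^tf_i(x+c_iy)\Big|\le\min_i\|f_i\|_{U^{t-1}}. \tag{B.1}$$
For $m=1$ the next lemma is [20, Proposition 2.2]. Since we allow several variables, we include the proof, which is Bergelson's PET induction.

**Lemma B.1.** *For every pattern $\mathcal P$ there are $s\ge1$ and $c>0$ such that, for all $1$-bounded $f_i$,*
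$$|\Lambda_{\mathcal P}(f_1,\ldots,f_t)|\ll\big(\min_i\|f_i\|_{U^{s+1}}+N^{-1}\big)^c.$$

*Proof.* We first prove a one-variable estimate which is uniform in the coefficients. Let $q_1,\ldots,q_k\in(\mathbb Z/N\mathbb Z)[y]$ be nonconstant and of degree at most $d<N$. Suppose that $q_1$ has maximal degree and that $q_1-q_i$ is nonconstant for $i\ne1$. We claim that
$$\Big|\mathbb E_{x,y}f_0(x)\prod_{i=1}^kf_i(x+q_i(y))\Big|\ll(\|f_1\|_{U^{s+1}}+N^{-1})^c, \tag{B.2}$$
with $s$, $c$ and the implied constant depending only on $k$ and $d$.

Let $w_e$ be the number of distinct leading coefficients among the $q_i$ of degree $e$. We induct on the weight $(w_d,\ldots,w_1)$ in lexicographic order, for all $k$ simultaneously. If $\deg q_1=1$, merge the factors with equal slopes and apply (B.1).

Otherwise choose $q_j$ of minimal degree, with leading term different from that of $q_1$ if this is possible. By Cauchy–Schwarz and a shift in $x$, the square of the left side of (B.2) is at most
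$$\mathbb E_h\Big|\mathbb E_{x,y}\prod_{i=1}^kf_i(x+q_i(y+h)-q_j(y))\,\overline{f_i(x+q_i(y)-q_j(y))}\Big|.$$
For each $h$, absorb the factors with constant polynomials into a new $f_0$. The remaining family has at most $2k$ members. Its weight is smaller, since $w_e$ is unchanged for $e>\deg q_j$ and drops by one for $e=\deg q_j$.

We check that $q^*(y)=q_1(y+h)-q_j(y)$ can play the role of $q_1$ for all but at most $k+1$ values of $h$. If $q_1$ and $q_j$ have different leading terms, then $q^*$ has degree $\deg q_1$, which is maximal. If not, all the $q_i$ share a leading term. Then every new polynomial has degree at most $\deg q_1-1$, and $q^*$ attains this degree for all but one $h$.

The differences between $q^*$ and the other new polynomials are $(q_1-q_i)(y+h)$ for $i\ne1$, and $q_1(y+h)-q_i(y)$. The former are nonconstant. Each of the latter is constant for at most one $h$, because $2\le\deg q_1<N$. Only finitely many weights can arise from at most $2k$ polynomials of degree at most $d$, so the inductive hypothesis gives (B.2).

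Now let $\mathcal P$ be a pattern, and assume, as we may, that $N$ is large. Choose $e\in\mathbb Z^m$ at which the top degree part of every $P_i-P_j$, $i\ne j$, is nonzero. Write $y=a+ze$ with $a$ and $z$ uniform. For each $a$, the polynomials $z\mapsto P_i(a+ze)$ have nonconstant differences. Given $i$, choose $j$ to maximize $\deg(P_i-P_j)$, and shift $x$ by $-P_j(a+ze)$. The estimate (B.2) then applies with $f_i$ in the role of $f_1$. Averaging over $a$ proves the lemma. ∎

## References

[1] D. Altman, *A non-flag arithmetic regularity lemma and counting lemma*, arXiv:2209.14083.

[2] D. Altman and M. Sawhney, *On polynomial progressions via transference*, arXiv:2506.13010.

[3] F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Nat. Acad. Sci. USA 32 (1946), 331–332.

[4] V. Bergelson and A. Leibman, *Polynomial extensions of van der Waerden's and Szemerédi's theorems*, J. Amer. Math. Soc. 9 (1996), 725–753.

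[5] J. Bourgain and M.-C. Chang, *Nonlinear Roth type theorems in finite fields*, Israel J. Math. 221 (2017), 853–867.

[6] B. Bychawski, B. Głowacki and I. Spyrydonov, *Further bounds in the polynomial Szemerédi theorem*, arXiv:2610.12032.

[7] P. Candela and O. Sisask, *Convergence results for systems of linear forms on cyclic groups and periodic nilsequences*, SIAM J. Discrete Math. 28 (2014), 786–810.

[8] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001), 465–588.

[9] W. T. Gowers, *Arithmetic progressions in sparse sets*, Current Developments in Mathematics 2000, Int. Press, 2001, 149–196.

[10] B. Green and T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012), 465–540.

[11] B. Kuca, *Further bounds in the polynomial Szemerédi theorem over finite fields*, Acta Arith. 198 (2021), 77–108.

[12] B. Kuca, *On several notions of complexity of polynomial progressions*, Ergodic Theory Dynam. Systems 43 (2023), 1269–1323.

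[13] A. Leibman, *Orbit of the diagonal in the power of a nilmanifold*, Trans. Amer. Math. Soc. 362 (2010), 1619–1658.

[14] J. Leng, *Efficient equidistribution of nilsequences*, arXiv:2312.10772.

[15] J. Leng, *A quantitative bound for Szemerédi's theorem for a complexity one polynomial progression over $\mathbb Z/N\mathbb Z$*, Discrete Anal. (2024), Paper No. 3.

[16] J. Leng, *The partition rank vs. analytic rank problem for cyclic groups I. Equidistribution for periodic nilsequences*, arXiv:2306.13820.

[17] J. Leng, A. Sah and M. Sawhney, *Quasipolynomial bounds for the inverse theorem for the Gowers $U^{s+1}[N]$-norm*, arXiv:2402.17994.

[18] F. Manners, *True complexity and iterated Cauchy–Schwarz*, arXiv:2109.05731.

[19] OpenAI, *Quasipolynomial bounds for arithmetic progressions*, preprint (2026), github.com/openai/math.

[20] S. Peluse, *On the polynomial Szemerédi theorem in finite fields*, Duke Math. J. 168 (2019), 749–774.
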